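\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Rational approximation and growth from the principal Hankel determinants: a converse to P\'olya's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the principal Hankel determinants $H_n$ of a convergent power series control its best rational approximations. More precisely, we identify P\'olya's quantity $\limsup |H_n|^{1/n^2}$ with a rate of rational approximation on small disks. In particular, a series belongs to Gonchar's class of rapidly approximable functions if and only if $|H_n|^{1/n^2}\to0$. We deduce that Wilson's inequality of 1935, which compares these determinants with the order of a meromorphic function, is an equality for every entire function, and more generally whenever there is a deficient or Borel exceptional value. The proofs rest on a bound for the singular values of an infinite Hankel matrix in terms of its leading principal minors, with absolute constants. We obtain it from a Poincar\'e inequality for unitary loops and a maximum principle.
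\end{abstract}

\tableofcontents

\section{Introduction}

Let $f(z):=\sum_{k\ge0}c_kz^k$ be a power series with positive radius of convergence. Its \emph{principal Hankel determinants} are $H_0:=1$ and
\[
H_n=H_n(f):=\det(c_{i+j+1})_{0\le i,j<n}
=\begin{vmatrix}c_1&c_2&\cdots&c_n\\ c_2&c_3&\cdots&c_{n+1}\\ \vdots&\vdots&\ddots&\vdots\\ c_n&c_{n+1}&\cdots&c_{2n-1}\end{vmatrix}.
\]
Kronecker proved in 1881 that $f$ is rational if and only if $H_n=0$ for all large $n$. When $f$ is holomorphic on $|z|\le r$, its distance to the rational functions is measured by
\[
E_n(r,f):=\inf_{\deg R\le n}\ \max_{|z|\le r}|f(z)-R(z)|,
\]
where the degree of a rational function $R$ is the larger of the degrees of its numerator and denominator.

In 1972, Gonchar \cite{gonchar} introduced the class $R^0$ of series such that $E_n(r,f)^{1/n}\to0$ for some $r>0$. He proved that this local condition forces the complete analytic continuation of $f$ to be single-valued. Sadullaev \cite{sadullaev} later described the class in terms of the coefficients.

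\begin{theorem}[Sadullaev, 1984]\label{t:sadullaev}
Let $f$ be holomorphic on $|z|\le1$, and put
\[
V_n:=\sup_{0\le k_1<\dots<k_n}\bigl|\det(c_{k_i+j})_{1\le i,j\le n}\bigr|.
\]
Then $f\in R^0$ if and only if $V_n^{1/n^2}\to0$.
\end{theorem}

This criterion involves infinitely many minors of each size, whereas Kronecker's involves only one.

\begin{problem}\label{pb:class}
Does $|H_n|^{1/n^2}\to0$ imply $f\in R^0$? More generally, which property of $f$ does the decay of $H_n$ measure?
\end{problem}

The obstacle is cancellation: with complex coefficients, $H_n$ can vanish while the other minors of size $n$ are large. We show that such cancellation cannot persist along the whole sequence. Put
\[
d(f):=\limsup_{n\to\infty}|H_n|^{1/n^2},\qquad
\Pi(r,f):=\limsup_{n\to\infty}\Bigl(\prod_{j=0}^{n-1}E_j(r,f)\Bigr)^{1/n^2},
\]
and let $\gamma:=2^{-15}$ throughout.

\begin{theorem}\label{t:main}
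If $f$ is holomorphic in the unit disk, then
\begin{equation}\label{e:main}
d(f)\le\frac{\Pi(r,f)}{r}\le d(f)^{1-r^\gamma},\qquad 0<r<1.
\end{equation}
Consequently, every convergent power series satisfies
\[
d(f)=\lim_{r\to0}\frac{\Pi(r,f)}{r},
\]
and $f\in R^0$ if and only if $|H_n|^{1/n^2}\to0$.
\end{theorem}

The same estimates apply to an older question. Wilson \cite{wilson} showed in 1935 that the order of a meromorphic function is at least the right-hand side of \eqref{e:wilson} below, and asked whether equality holds. Edrei \cite{edrei} showed that it can fail. We prove that a single exceptional value is enough to guarantee it.

\begin{theorem}\label{t:wilson}
Let $f$ be meromorphic on $\C$, holomorphic at $0$, and of order $\rho\in[0,\infty]$. If $f$ is entire, or has a Nevanlinna deficient value or a Borel exceptional value, then
\begin{equation}\label{e:wilson}
\rho=\limsup_{n\to\infty}\frac{n^2\log n}{\log(1/|H_n|)},
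\end{equation}
where the quotient is read as $0$ when $H_n=0$.
\end{theorem}

For entire functions, the determinants also give the type, up to a factor depending only on the order (Theorem~\ref{t:type}).

\section{Preliminary remarks}

\subsection{P\'olya's theorem and Parfenov's theorem}

Each of the two quantities in \eqref{e:main} has a classical upper bound \cite{polya,parfenov}.

\begin{theorem}[P\'olya, 1928]
If $f(1/z)$ extends holomorphically to the unbounded component of the complement of a compact set, then $d(f)$ is at most the logarithmic capacity of this set.
\end{theorem}

\begin{theorem}[Parfenov, 1986]
If $f$ is holomorphic in the unit disk, then $\Pi(r,f)\le r$ for $0<r<1$.
\end{theorem}

Prokhorov \cite{prokhorov93} extended the second theorem to general condensers. The first gives $d(f)\le1$ when $f$ is holomorphic in the unit disk, and $d(f)=0$ when $f$ is meromorphic on $\C$. Its literal converse is false. If the $z_k$ are distinct and dense in the unit circle and the $a_k\ne0$ decrease fast enough, then $\sum a_k/(z-z_k)$ has the circle as a natural boundary, although it belongs to $R^0$. This is why Theorem~\ref{t:main} is stated in terms of approximation.

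\subsection{Singular values and rational approximation}

Write $M(r,f):=\sup_{|z|=r}|f(z)|$. If $f$ is holomorphic on $|z|\le r$, the Hankel matrix
\[
\Gamma_r=\Gamma_r(f):=(c_{i+j+1}r^{i+j+1})_{i,j\ge0}
\]
is a compact operator on $\ell^2$. Let $\sigma_1(r,f)\ge\sigma_2(r,f)\ge\cdots$ be its singular values. We use three standard facts \cite{peller}.
\begin{itemize}
\item If the $a_k$ are the Fourier coefficients of a function on the circle, the norm of $(a_{i+j+1})$ is at most the supremum norm of the function.
\item The matrix $(a_{i+j+1})$ has rank at most $n$ if and only if $\sum_{k\ge1}a_kz^k$ is rational of degree at most $n$ (Kronecker).
\item The distance $\sigma_{n+1}$ from a compact Hankel matrix to the operators of rank at most $n$ is attained by a Hankel matrix (Adamjan--Arov--Kre\u{\i}n \cite{aak}).
\end{itemize}

\begin{lemma}\label{l:aak}
Let $f$ be holomorphic on $|z|\le r$ and let $n\ge0$.
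\begin{enumerate}
\item[(a)] Every rational $R$ of degree at most $n$ satisfies $\sigma_{n+1}(r,f)\le M(r,f-R)$. In particular, $\sigma_{n+1}(r,f)\le E_n(r,f)$.
\item[(b)] Some rational $R$ of degree at most $n$ satisfies
\[
|f(z)-R(z)|\le\frac{|z|}{r-|z|}\,\sigma_{n+1}(r,f),\qquad |z|<r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $R$ has no pole on $|z|=r$. The positive Fourier coefficients of $R(re^{i\varphi})$ form a Hankel matrix of rank at most $n$, whose distance to $\Gamma_r$ is at most $M(r,f-R)$.

For (b), let $(a_{i+j+1})$ be given by the third fact, and put $R(z):=c_0+\sum_{k\ge1}a_k(z/r)^k$. The entries of a matrix are bounded by its norm, so $|c_kr^k-a_k|\le\sigma_{n+1}(r,f)$ for all $k\ge1$. It remains to sum a geometric series.
\end{proof}

\subsection{Survey of partial results}

Since $|H_n|\le V_n$, Theorem~\ref{t:sadullaev} shows that $d(f)=0$ is necessary for $f\in R^0$. To our knowledge, sufficiency has not been established before. For later work on the class, see Sadullaev and Ibragimov \cite{si}.

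When the size of the determinants is fixed and their entries move to infinity, Hadamard's theorem on the radii of meromorphy gives an exact answer. Prokhorov \cite{prokhorov26} recently obtained its analogue for products of best approximation errors.

Beauduin \cite{beauduin} proved that every function meromorphic on $\C$ has order
\[
\rho=\limsup_{n,m\to\infty}\frac{nm\log\min(n,m)}{\log(1/|H_{n,m}|)},
\qquad H_{n,m}:=\det(c_{n+i-j})_{0\le i,j<m}.
\]
This formula uses the whole table of determinants, while \eqref{e:wilson} uses only its diagonal $|H_{n,n}|=|H_n|$. On the diagonal, the inequality $\ge$ in \eqref{e:wilson} holds for every meromorphic $f$ \cite[Thm.~2]{wilson}, and it can be strict \cite[Thm.~IV]{edrei}. Li proved equality for a class of continued fractions. For these three results we follow the account in \cite[\S2.3]{beauduin}. We know of no earlier proof of \eqref{e:wilson} for all entire functions.

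\subsection{Proof of the lower bound}

The product $\sigma_1\cdots\sigma_n$ is the norm of the exterior power $\wedge^n\Gamma_r$, and $r^{n^2}H_n$ is one of its entries. By Lemma~\ref{l:aak}(a),
\begin{equation}\label{e:lower}
r^{n^2}|H_n|\le\prod_{j=1}^n\sigma_j(r,f)\le\prod_{j=0}^{n-1}E_j(r,f)\le M(r,f)^n.
\end{equation}
This proves the first inequality in \eqref{e:main}.

We record two related facts. First,
\begin{equation}\label{e:scaling}
H_n(g)=C^n\lambda^{n^2}H_n(f)\qquad\text{when } g(z)=Cf(\lambda z).
\end{equation}
Second, suppose that $|f|\le1$ in the unit disk. Then $\|\Gamma_1\|\le1$ and $\Gamma_r=\Delta_r\Gamma_1\Delta_r$, where $\Delta_r:=\diag(r^{j+1/2})_{j\ge0}$. Since $\|\wedge^n\Delta_r\|=r^{n^2/2}$ for $0<r<1$,
\begin{equation}\label{e:trivial}
\prod_{j=1}^n\sigma_j(r,f)\le r^{n^2},\qquad |H_n|\le1.
\end{equation}

\subsection{Overview and method}

In Section~\ref{s:singular}, we reverse the first inequality of \eqref{e:lower}. The singular values are encoded in the function
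\[
\Phi(s,t):=\tfrac12\log\det\bigl(I+e^{2t}\,\Gamma_{e^s}^*\Gamma_{e^s}\bigr).
\]
As $s\to-\infty$, the minor $H_n$ dominates the other minors of its size, unless it vanishes. To carry this information back to finite $s$, we show that $\Phi$ nearly solves the equation $\Phi_s=\Phi_t^2$, and we compare it with an explicit barrier.

The derivatives of $\Phi$ are expressed through a unitary loop. This is the Grassmannian model of Pressley and Segal \cite{ps}, in which $\Phi_s$ and $\Phi_t$ are the energy and momentum studied by Atiyah and Pressley \cite{ap}. We derive the identities we need directly. The new ingredients are the upper bound for $\Phi_s-\Phi_t^2$ and the comparison argument.

Section~\ref{s:applications} contains the applications. There we estimate a function far from the origin by summing differences of rational approximants. This device goes back to Gonchar \cite{gonchar}, and it is combined with singular values of Hankel matrices in \cite{beauduin} to bound the Nevanlinna characteristic. No attempt is made to optimize the constants.

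\section{Singular values of the Hankel matrix}\label{s:singular}

\subsection{A unitary loop}

In this subsection and the next, $f$ is a polynomial of degree at most $K$. We regard $\Gamma_r$ as a $K\times K$ matrix, so that $\Phi$ is smooth on $\R^2$. For smooth $2\pi$-periodic functions with values in a Euclidean space, put
\[
\langle A,B\rangle:=\frac1{2\pi}\int_0^{2\pi}A\cdot B\,d\varphi,\qquad
\|A\|^2:=\langle A,A\rangle,\qquad
[A]^2:=\sum_{k\in\Z}|k|\,|\widehat A(k)|^2.
\]
A dot over a function denotes its derivative in $\varphi$.

\begin{lemma}\label{l:loop}
Fix $(s,t)\in\R^2$. There are smooth $2\pi$-periodic maps $A,\Sigma:\R\to\R^3$ with
\begin{equation}\label{e:ode}
|\Sigma|=1,\qquad \dot\Sigma=2A\times\Sigma,
\end{equation}
such that, at $(s,t)$ and for all real $p,q$,
\begin{equation}\label{e:derivatives}
\Phi_s=\|A\|^2,\qquad \Phi_t=\langle A,\Sigma\rangle,\qquad
(p\partial_s+q\partial_t)^2\Phi=2\Bigl[pA+\frac q2\Sigma\Bigr]^2.
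\end{equation}
\end{lemma}

\begin{proof}
Replacing $f(z)$ by $e^tf(e^sz)$, we may assume that $s=t=0$. Write $z=e^{i\varphi}$. Let $\cH$ be the Hardy subspace of the $\C^2$-valued $L^2$ space of the circle, and put
\[
\Theta(z):=\begin{pmatrix}1&0\\ f(1/z)&1\end{pmatrix},\qquad
W:=\Theta\cH,\qquad J:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $P_+$ and $P$ be the orthogonal projections onto $\cH$ and $W$. Let $\cE_1$ and $\cE_2$ be the spans of the vectors $z^je_1$ and $z^{-j-1}e_2$, respectively, for $0\le j<K$. The negative-frequency part of $z^jf(1/z)$ is $\sum_{i\ge0}c_{i+j+1}z^{-i-1}$. Hence $W$ is the orthogonal sum of $\cH\ominus\cE_1$ and the graph of $\Gamma_1:\cE_1\to\cE_2$. This graph is the range of $Z:=\binom{I}{\Gamma_1}$.

On Laurent polynomials, consider the diagonal operator
\[
X:=p\Bigl(z\frac{d}{dz}+\frac12\Bigr)+\frac q2J.
\]
It preserves $\cH\ominus\cE_1$. On $\cE_1\oplus\cE_2$, it acts as $Y\oplus(-Y)$, where $Y:=\diag\bigl(p(j+\frac12)+\frac q2\bigr)_{0\le j<K}$. Since $e^{uY}\Gamma_1e^{uY}=e^{qu}\Gamma_{e^{pu}}$,
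\[
\Phi(pu,qu)=u\tr Y+\tfrac12\log\det(Z^*e^{-2uX}Z).
\]
The projection onto the graph is $Z(Z^*Z)^{-1}Z^*$. Differentiating once and twice at $u=0$ therefore gives
\begin{equation}\label{e:traces}
\begin{aligned}
p\Phi_s+q\Phi_t&=\tr\bigl((P_+-P)X\bigr),\\
(p\partial_s+q\partial_t)^2\Phi&=2\|(I-P)XP\|_{\mathrm{HS}}^2,
\end{aligned}
\end{equation}
where HS denotes the Hilbert--Schmidt norm.

We have $zW\subset W$ and $z^K\cH\subset W\subset z^{-K}\cH$. By the Beurling--Lax theorem, $W=U\cH$ for a function $U$ with values in the unitary $2\times2$ matrices. The two inclusions show that $z^KU$ and $z^KU^*$ are analytic, so $U=\sum U_kz^k$ is a Laurent polynomial. Moreover, $\Theta^{-1}U$ maps $\cH$ onto itself. Thus $\det U$ and $1/\det U=\overline{\det U}$ are both analytic, and $\det U$ is constant. It follows that
\[
A:=-iU^*\dot U,\qquad \Sigma:=U^*JU
\]
are Hermitian and traceless. Identify such matrices with $\R^3$ through the Pauli basis, in which $\frac12\tr(BC)=B\cdot C$ and $BC-CB=2i\,B\times C$. Then $\Sigma^2=I$ and $\dot\Sigma=i(\Sigma A-A\Sigma)$ give \eqref{e:ode}.

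Now $P=UP_+U^*$ and
\[
U^*XU=p\Bigl(z\frac{d}{dz}+\frac12\Bigr)+B,\qquad B:=pA+\frac q2\Sigma.
\]
The first term commutes with $P_+$, so
\[
\|(I-P)XP\|_{\mathrm{HS}}^2=\|(I-P_+)BP_+\|_{\mathrm{HS}}^2
=\sum_{k\ge1}k\,\|\widehat B(-k)\|_{\mathrm{HS}}^2=[B]^2.
\]
Finally, the diagonal block of $P$ at frequency $j$ is $\sum_{k\le j}U_kU_k^*$, and $\sum_kU_kU_k^*=I$. For every integer $k$,
\[
\sum_{j\in\Z}(\mathbf 1_{j\ge0}-\mathbf 1_{j\ge k})=k,\qquad
\sum_{j\in\Z}\bigl(j+\tfrac12\bigr)(\mathbf 1_{j\ge0}-\mathbf 1_{j\ge k})=\frac{k^2}2.
\]
By Parseval's identity,
\[
\tr\bigl((P_+-P)X\bigr)=\frac12\sum_k\tr\bigl((pk^2I+qkJ)U_kU_k^*\bigr)
=p\|A\|^2+q\langle A,\Sigma\rangle.
\]
Substituting these two computations in \eqref{e:traces} proves \eqref{e:derivatives}.
\end{proof}

\subsection{A differential inequality}

The ordinary Poincar\'e inequality bounds the distance from $A$ to the constants by $[A]$. We need a version for the distance from $A$ to the multiples of $\Sigma$.

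\begin{lemma}\label{l:poincare}
Let $A,\Sigma$ be smooth $2\pi$-periodic maps satisfying \eqref{e:ode}, and put
\[
\kappa:=\langle A,\Sigma\rangle,\qquad
D:=\|A\|^2-\kappa^2=\min_{x\in\R}\|A-x\Sigma\|^2,\qquad V:=[\Sigma]^2.
\]
If $V\le2^{-12}$, then $D\le132[A]^2+32|\kappa|V$.
\end{lemma}

\begin{proof}
Write $A=\alpha e+B$, where $\alpha\in\R$, $e$ is a constant unit vector, and $B$ has mean zero. Then $\|B\|\le[A]$. Choose the sign of $e$ so that $\xi:=\Sigma\cdot e$ has nonnegative mean. Let $\zeta$ be the component of $\Sigma$ in $e^\perp$, and identify this plane with $\C$ so that $v\mapsto e\times v$ is multiplication by $i$.

By \eqref{e:ode}, $|\dot\zeta-2i\alpha\zeta|\le2|B|$. Every integer $k$ satisfies $\alpha^2\le(k-2\alpha)^2+|\alpha||k|$, as one sees by treating $|k|\ge|\alpha|$ and $|k|<|\alpha|$ separately. Multiplying by $|\widehat\zeta(k)|^2$ and summing, we obtain
\begin{equation}\label{e:zeta}
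\alpha^2\|\zeta\|^2\le4\|B\|^2+|\alpha|V.
\end{equation}

We next show that
\begin{equation}\label{e:pole}
\|\Sigma-e\|^2\le8\|\zeta\|^2.
\end{equation}
The function $\psi:=1-\xi$ is nonnegative, and its mean $y$ lies in $[0,1]$. We have $\|\Sigma-e\|^2=2y$ and $\|\zeta\|^2=2y-\|\psi\|^2$. We may assume $y>0$. As in Nash's inequality \cite{nash}, split the Fourier series at a threshold, here $\ell:=\lceil1/(4y)\rceil$. Since $|\widehat\psi(k)|\le y$ and $[\psi]^2\le V\le1/16$,
\[
\|\psi\|^2\le(2\ell-1)y^2+\frac V\ell\le\frac y2+y^2+4Vy\le\frac{7y}4.
\]
Thus $\|\zeta\|^2\ge y/4$, which is \eqref{e:pole}.

By \eqref{e:zeta} and \eqref{e:pole},
\[
D\le\|A-\alpha\Sigma\|^2\le2\|B\|^2+2\alpha^2\|\Sigma-e\|^2\le66[A]^2+16|\alpha|V.
\]
Here $|\alpha|\le\|A\|\le|\kappa|+\sqrt D$. Also, $\dot\Sigma=2(A-\kappa\Sigma)\times\Sigma$ gives $V\le\|\dot\Sigma\|^2\le4D$. Hence $16V\sqrt D\le32\sqrt V\,D\le D/2$, and this term can be absorbed in the left-hand side.
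\end{proof}

\begin{proposition}\label{p:pde}
At every point where $\Phi_{tt}\le2^{-13}$, and for every real $q$,
\begin{equation}\label{e:pde}
\Phi_s-\Phi_t^2\le66\,(\partial_s+q\partial_t)^2\Phi+32\,|q+2\Phi_t|\,\Phi_{tt}.
\end{equation}
\end{proposition}

\begin{proof}
Take $A,\Sigma$ from Lemma~\ref{l:loop}. The pair $(A+\frac q2\Sigma,\Sigma)$ also satisfies \eqref{e:ode}. For this pair, $D=\Phi_s-\Phi_t^2$, $\kappa=\Phi_t+q/2$ and $V=2\Phi_{tt}$. Apply Lemma~\ref{l:poincare}.
\end{proof}

\subsection{Bounds for the singular values}

\begin{theorem}\label{t:bound}
Let $f$ be holomorphic with $|f|\le1$ in the unit disk. Let $(h_k)_{k\ge0}$ be a concave real sequence such that $|H_k|\le e^{h_k}$ for all $k\ge0$. Then, for all $n\ge1$ and $0<r<1$,
\begin{equation}\label{e:bound}
\prod_{j=1}^n\sigma_j(r,f)\le2\,r^{n^2}e^{(1-r^\gamma)h_n}.
\end{equation}
\end{theorem}

Concavity cannot be dropped: $f(z)=z^2$ has $H_1=0$ and $\sigma_1(r,f)=r^2$. We first treat affine sequences. Put
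\[
s_0:=-2^{12},\qquad \mu=\mu(s):=e^{(s-s_0)/132}.
\]

\begin{lemma}\label{l:affine}
Let $f$ be holomorphic with $|f|\le1$ in the unit disk. Suppose that $a\ge0$ and that $|H_k|\le e^{b-ak}$ for all $k\ge0$. Then, for $n\ge1$ and $s\le s_0$,
\begin{equation}\label{e:affine}
\prod_{j=1}^n\sigma_j(e^s,f)\le2\exp\bigl(sn^2+(1-\mu)(b-an)+\mu a\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Reduction to polynomials.} Fix $0<\lambda<1$. Let $F_K$ be the Fej\'er means of $f$, which are bounded by $1$ in the unit disk, and put $f_K(z):=F_K(\lambda z)$. By \eqref{e:scaling} and \eqref{e:trivial}, $|H_k(f_K)|\le\lambda^{k^2}\le e^{b-ak}$ for $k\ge k_0$, with $k_0$ independent of $K$. For $1\le k<k_0$,
\[
\lim_{K\to\infty}|H_k(f_K)|=\lambda^{k^2}|H_k(f)|<e^{b-ak}.
\]
Thus $f_K$ satisfies the hypotheses for large $K$. The singular values at radius $e^s$ are continuous under uniform convergence on $|z|=e^s$. Letting $K\to\infty$ and then $\lambda\to1$, we see that it suffices to treat a polynomial $f$ of degree at most $K$.

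\emph{Expansion of $\Phi$.} For a set $I$ of $k$ nonnegative integers, put $w(I):=\sum_{i\in I}i-\binom k2\ge0$. The Cauchy--Binet formula gives
\begin{equation}\label{e:expansion}
e^{2\Phi(s,t)}=\sum_{k=0}^Ke^{2(sk^2+tk)}S_k(s),
\end{equation}
where
\[
S_k(s):=\sum_{|I|=|I'|=k}\bigl|\det(\Gamma_1)_{I,I'}\bigr|^2e^{2s(w(I)+w(I'))}.
\]
Only $I=\{0,\dots,k-1\}$ has $w(I)=0$, so $S_k(s)\to|H_k|^2$ as $s\to-\infty$. Each row of $\wedge^k\Gamma_1$ has norm at most $1$. Hence, for $s\le s_0$,
\begin{equation}\label{e:Sk}
S_k(s)\le\sum_{|I|=k}e^{2sw(I)}\le\prod_{j\ge1}(1-e^{2js})^{-1}\le2.
\end{equation}

\emph{The barrier.} For $s\le s_0$, define
\[
G(s,t,y):=sy^2+ty+(1-\mu)(b-ay)+\mu a,\qquad \Psi(s,t):=\max_{y\in\R}G(s,t,y).
\]
The maximum is attained at the point $x=x(s,t)$ given by
\begin{equation}\label{e:x}
2sx+t=(1-\mu)a,
\end{equation}
and $G(s,t,y)=\Psi(s,t)-|s|(y-x)^2$. We claim that
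\begin{equation}\label{e:claim}
\Phi\le\Psi+\log2\qquad\text{for } s\le s_0.
\end{equation}
This implies \eqref{e:affine}. Indeed, $e^{tn}\sigma_1\cdots\sigma_n\le e^{\Phi(s,t)}$, and we may choose $t$ so that $x=n$.

\emph{The boundary.} If $s_1<s_0$ is sufficiently negative, then $S_k(s_1)\le2e^{2(1-\mu(s_1))(b-ak)}$ for $0\le k\le K$. At $s_0$, the same inequality holds by \eqref{e:Sk}, since $\mu(s_0)=1$. For $s\in\{s_0,s_1\}$, \eqref{e:expansion} therefore gives
\[
e^{2\Phi}\le2\sum_{k\in\Z}e^{2G(s,t,k)}
\le2e^{2\Psi}\Bigl(1+\sqrt{\frac{\pi}{2|s|}}\Bigr)\le4e^{2\Psi}.
\]
On the strip $s_1\le s\le s_0$, the function $\Phi$ grows at most linearly in $|t|$, while $\Psi$ grows quadratically. If \eqref{e:claim} fails, then for a suitable $s_1$, the difference $\Phi-\Psi$ has a maximum larger than $\log 2$ at an interior point $(s,t)$ of the strip.

\emph{The interior.} At this point, $\Phi$ and $\Psi$ have the same gradient, and the Hessian of $\Phi$ is at most that of $\Psi$. In particular,
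\[
\Phi_t=x,\qquad \Phi_{tt}\le\frac1{2|s|}\le2^{-13},\qquad
D:=\Phi_s-\Phi_t^2=\mu'(s)\,(ax-b+a).
\]
Choose $q:=-2x-\mu'(s)a$. Differentiating \eqref{e:x} shows that $(\partial_s+q\partial_t)x=0$ at our point. Consequently,
\[
(\partial_s+q\partial_t)^2\Phi\le(\partial_s+q\partial_t)^2\Psi=G_{ss}(s,t,x)=\frac D{132}.
\]
Proposition~\ref{p:pde} now gives $D\le D/2+2^{-8}\mu'(s)a$. Hence $ax-b+a\le2^{-7}a\le a/2$, and so
\begin{equation}\label{e:positive}
b-ay\ge0\qquad\text{for all } y\le x+\tfrac12.
\end{equation}

The terms of \eqref{e:expansion}, divided by their sum, form a probability distribution on the integers. Its mean is $\Phi_t=x$, and its variance is $\Phi_{tt}/2\le2^{-14}$. By Chebyshev's inequality, the interval $|y-x|<1/2$ has mass at least $1/2$. It therefore contains exactly one integer $k$. By \eqref{e:Sk} and \eqref{e:positive},
\[
e^{2\Phi}\le2e^{2(sk^2+tk)}S_k(s)\le4e^{2G(s,t,k)}\le4e^{2\Psi}.
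\]
This contradicts the choice of $(s,t)$ and proves \eqref{e:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
By \eqref{e:trivial}, we may replace $h_k$ by $\min(h_k,0)$. The sequence is still concave, and it is now nonincreasing with $h_0=0$. Fix $n\ge1$ and put $a:=h_{n-1}-h_n$ and $b:=h_n+an$. Then $0\le a\le-h_n$, and concavity gives $h_k\le b-ak$ for all $k$. By Lemma~\ref{l:affine},
\[
\Lambda(s):=\log\prod_{j=1}^n\sigma_j(e^s,f)-sn^2\le\log2+(1-2\mu)h_n,\qquad s\le s_0.
\]
For $s\le s_*:=4s_0$, we have
\[
2\mu\le2e^{s/176}\le e^{s/352}\le\min\bigl(\tfrac12,e^{\gamma s}\bigr).
\]
This proves \eqref{e:bound} for $r\le e^{s_*}$, and it shows that $\Lambda(s_*)\le\log2+h_n/2$.

The operator $e^{-n^2u}\wedge^n\Gamma_{e^u}$ is holomorphic in the half-plane $\operatorname{Re}u<0$. Its norm is $e^{\Lambda(\operatorname{Re}u)}$, which is at most $1$ by \eqref{e:trivial}. For $s_*<s<0$, the three lines theorem yields
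\[
\Lambda(s)\le\frac s{s_*}\Bigl(\log2+\frac{h_n}2\Bigr)
\le\log2+\gamma|s|h_n\le\log2+(1-e^{\gamma s})h_n,
\]
where we used $2|s_*|=1/\gamma$ and $h_n\le0$.
\end{proof}

\section{Approximation and growth from the determinants}\label{s:applications}

\subsection{Rate of rational approximation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound follows from \eqref{e:lower}. For the upper bound, suppose first that $|f|\le1$. If $d(f)<1$, choose $d(f)<\delta<1$, and if $d(f)=1$, put $\delta:=1$. In both cases, Theorem~\ref{t:bound} applies with $h_k=C+k^2\log\delta$ for some constant $C$. For $r<r'<1$, Lemma~\ref{l:aak}(b) gives
\[
\prod_{j=0}^{n-1}E_j(r,f)\le\Bigl(\frac r{r'-r}\Bigr)^n\prod_{j=1}^n\sigma_j(r',f),
\]
and hence $\Pi(r,f)\le r'\delta^{1-(r')^\gamma}$. Let $r'\to r$ and $\delta\to d(f)$.

If $f$ is merely holomorphic in the unit disk, apply this to $Cf(\lambda z)$ at radius $r/\lambda$, with $r<\lambda<1$ and $C>0$ small. By \eqref{e:scaling},
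\[
\Pi(r,f)\le\frac r\lambda\bigl(\lambda d(f)\bigr)^{1-(r/\lambda)^\gamma}.
\]
Letting $\lambda\to1$ proves \eqref{e:main}. The limit formula for an arbitrary convergent series follows by rescaling.

Finally, $\Pi(r,f)=0$ is equivalent to $E_n(r,f)^{1/n}\to0$. One implication follows from $E_n^n\le E_0\cdots E_{n-1}$, and the other by multiplying the bounds $E_j\le C_\epsilon\epsilon^j$. Thus $f\in R^0$ if and only if $d(f)=0$.
\end{proof}

This answers Problem~\ref{pb:class}. We note three consequences.

\begin{corollary}
Let $f$ and $g$ be convergent power series.
\begin{enumerate}
\item[(a)] If $d(f)=0$, the complete analytic continuation of $f$ is single-valued.
\item[(b)] If $d(f)=d(g)=0$, then $d(f+g)=d(fg)=0$.
\item[(c)] Suppose that $f$ is holomorphic in the unit disk. Equality holds in P\'olya's bound $d(f)\le1$ if and only if it holds in Parfenov's bound $\Pi(r,f)\le r$ for one, and then for every, $r\in(0,1)$.
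\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Gonchar's theorem quoted in the introduction. For (b), add or multiply the approximants of $f$ and $g$, which at most doubles the degree. Part (c) is read from \eqref{e:main}.
\end{proof}

To measure faster decay, put
\[
\omega(f):=\inf\{w>0:\ |H_n|\le n^{-n^2/w}\text{ for all large }n\}\in[0,\infty].
\]
If $f$ is meromorphic on $\C$, then $d(f)=0$, and $\omega(f)$ is the right-hand side of \eqref{e:wilson}.

\begin{lemma}\label{l:omega}
Let $f$ be a convergent power series that is not rational.
\begin{enumerate}
\item[(a)] If $\omega(f)<w<\infty$ and $r>0$ is small enough, then $\prod_{j<n}E_j(r,f)\le n^{-n^2/w}$ for all large $n$.
\item[(b)] If $p_1,\dots,p_4$ are polynomials and $F:=(p_1f+p_2)/(p_3f+p_4)$ is holomorphic at $0$, then $\omega(F)\le\omega(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\omega(f)<w'<w$. The rescaling \eqref{e:scaling} preserves $\omega$, and it changes the product in question only by a factor $C^n$ and a change of radius. We may thus assume $|f|\le1$ in the unit disk. Theorem~\ref{t:bound} applies with the concave sequence $h_k=C-(k^2\log^+k)/w'$. Choose $r$ so small that $(1-(2r)^\gamma)/w'>1/w$, and use $E_j(r,f)\le\sigma_{j+1}(2r,f)$.

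(b) Suppose $\omega(f)<w<\infty$. Take $r$ as in (a), so small that $F$ is holomorphic on $|z|\le r$ and $p_3f+p_4\ne0$ on $|z|=r$. Let $\nu$ be the largest degree of the $p_i$. In the definition of $F$, replace $f$ by a near-best approximant of degree at most $j$. This gives a rational function of degree at most $j+\nu$ within $CE_j(r,f)$ of $F$ on $|z|=r$, for all large $j$. By Lemma~\ref{l:aak}(a),
\[
\sigma_{j+\nu+1}(r,F)\le CE_j(r,f).
\]
All $E_j(r,f)$ are positive, so after increasing $C$ this holds for every $j\ge0$. Now \eqref{e:lower} and (a) give $|H_{n+\nu}(F)|\le e^{O(n^2)}n^{-n^2/w}$. Hence $\omega(F)\le w$.
\end{proof}

\subsection{Bounds for the maximum modulus}

Put $\theta:=\frac34(1-2^{-\gamma})$.

\begin{proposition}\label{p:circle}
For every $\beta>0$, there is $\epsilon_\beta\in(0,1)$ with the following property. Let $g$ be meromorphic on $\C$, with $|g|\le1$ in the unit disk. Let $K\ge1$ be an integer, let $L\ge1$, and put $\epsilon:=\epsilon_\beta L^{-3/\theta}$. If
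\begin{equation}\label{e:decay}
|H_n(g)|^{1/n^2}\le\epsilon\,(K/n)^\beta\qquad\text{for all }n\ge K,
\end{equation}
then $M(t,g)\le(600L)^{2K}$ for some $t\in[L,2L]$.
\end{proposition}

The proof uses a standard estimate of Cartan type.

\begin{lemma}\label{l:cartan}
Let $F$ be rational of degree at most $n$, let $L\ge1$, and let $0<\eta\le1/2$. For all $t\in[L,2L]$ outside a set of measure at most $4\eta L$,
\[
M(t,F)\le(40L/\eta)^n\,M(1/4,F).
\]
\end{lemma}

\begin{proof}
Write $F=P/Q$ with
\[
Q(z):=\prod_{|\zeta|\le4L}\frac{z-\zeta}L\prod_{|\zeta|>4L}\Bigl(1-\frac z\zeta\Bigr),
\]
where $\zeta$ runs over the finite poles of $F$, with multiplicity. On $|z|=1/4$, we have $|Q|\le5^n$. Since $\deg P\le n$,
\[
M(t,P)\le(4t)^nM(1/4,P)\le(40L)^nM(1/4,F).
\]
On $|z|=t$, each factor of the second product has modulus at least $1/2\ge\eta$. If the first product has $k\ge1$ factors, its modulus is at least $|p(t/L)|$, where $p(x):=\prod(x-|\zeta|/L)$ is monic of degree $k$. The set $\{x\in\R:|p(x)|\le\eta^k\}$ has capacity at most $\eta$, and hence measure at most $4\eta$ \cite[Chap.~5]{ransford}. Thus $|Q|\ge\eta^n$ on $|z|=t$, except for a set of $t$ of measure at most $4\eta L$.
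\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:circle}]
Choose $\epsilon_\beta$ so small that
\begin{equation}\label{e:epsilon}
\epsilon_\beta^\theta\,2^{-k\beta\theta}\bigl(320(k+1)^2\bigr)^3\le\tfrac12\qquad\text{for all }k\ge1.
\end{equation}
The function $v(x):=x^2\bigl(\log(1/\epsilon)+\beta\log^+(x/K)\bigr)$ is convex and increasing for $x\ge0$. By \eqref{e:trivial} and \eqref{e:decay}, Theorem~\ref{t:bound} applies to $g$ with $h_n=v(K)-v(n)$. For $n\ge2K$, we have $h_n\le-\frac34v(n)$, and so
\[
\sigma_{n+1}(1/2,g)^n\le\prod_{j=1}^n\sigma_j(1/2,g)\le e^{-\theta v(n)}.
\]
For $k\ge1$, put $n_k:=2^kK$ and $\delta_k:=(\epsilon2^{-k\beta})^\theta$. Lemma~\ref{l:aak}(b) provides rational functions $R_k$ of degree at most $n_k$ with
\begin{equation}\label{e:Rk}
|g-R_k|\le\delta_k^{n_k}\qquad\text{on }|z|\le1/4.
\end{equation}

Put $F_0:=R_1$ and $F_k:=R_{k+1}-R_k$ for $k\ge1$. Apply Lemma~\ref{l:cartan} to each $F_k$ with $\eta=1/(8(k+1)^2)$. The exceptional sets have total measure at most $\pi^2L/12<L$, so some $t\in[L,2L]$ avoids them all. For this $t$, we have $M(t,F_0)\le2(320L)^{2K}$. For $k\ge1$, \eqref{e:epsilon} and \eqref{e:Rk} give
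\[
M(t,F_k)\le2\delta_k^{n_k}\bigl(320L(k+1)^2\bigr)^{3n_k}\le2^{1-n_k}.
\]
Hence $R_k$ converges uniformly on $|z|=t$ to a continuous function $\tilde g$, with
\[
|\tilde g|\le2(320L)^{2K}+1\le(600L)^{2K}.
\]

It remains to show that $\tilde g=g$. Write $R_k=P_k/Q_k$, with polynomials of degree at most $n_k$ and $M(1/4,Q_k)=1$. Then $M(1/4,P_k)\le2$. Let $q\ne0$ be a polynomial such that $qg$ is holomorphic on $|z|\le2t$, and put $u_k:=q(Q_kg-P_k)$. As $k\to\infty$,
\[
M(1/4,u_k)=O(\delta_k^{n_k}),\qquad M(2t,u_k)=O\bigl((8t)^{n_k}\bigr).
\]
Since $\delta_k\to0$, the three circles theorem gives $M(t,u_k)^{1/n_k}\to0$.

Consider a closed arc of $|z|=t$ on which $q$ does not vanish. By the Bernstein--Walsh lemma \cite[Chap.~5]{ransford}, it contains points $z_k$ with $|Q_k(z_k)|\ge C^{-n_k}$, where $C$ depends only on the arc. Thus $g(z_k)-R_k(z_k)\to0$, and $g=\tilde g$ at any limit point of $(z_k)$. The two functions agree on a dense subset of the circle, and hence on the whole circle.
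\end{proof}

\subsection{Entire functions}

For an entire function $f$ and $\varrho>0$, put
\[
\tau_\varrho(f):=\limsup_{r\to\infty}\frac{\log^+M(r,f)}{r^\varrho},\qquad
\chi_\varrho(f):=\limsup_{n\to\infty}n\,|H_n|^{\varrho/n^2}.
\]

\begin{theorem}\label{t:type}
For every $\varrho>0$, there is a constant $C_\varrho$ such that every entire function $f$ satisfies
\[
C_\varrho^{-1}\tau_\varrho(f)\le\chi_\varrho(f)\le e\varrho\,\tau_\varrho(f).
\]
\end{theorem}

\begin{proof}
If $\tau>\tau_\varrho(f)$, then \eqref{e:lower} gives $|H_n|\le e^{n\tau r^\varrho}r^{-n^2}$ for large $r$. Taking $r^\varrho=n/(\varrho\tau)$ yields $\chi_\varrho(f)\le e\varrho\tau$.

Conversely, let $\chi>\chi_\varrho(f)$. Put $\beta:=1/\varrho$, $L:=2$ and $\epsilon:=\epsilon_\beta2^{-3/\theta}$. For large $R$, put
\[
g(z):=\frac{f(Rz)}{\max(1,M(R,f))},\qquad K:=\lceil\chi(R/\epsilon)^\varrho\rceil.
\]
For $n\ge K$, \eqref{e:scaling} gives $|H_n(g)|^{1/n^2}\le R(\chi/n)^\beta\le\epsilon(K/n)^\beta$. By Proposition~\ref{p:circle} and the maximum principle,
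\[
\log^+M(2R,f)\le\log^+M(R,f)+2\lceil\chi(R/\epsilon)^\varrho\rceil\log1200.
\]
Summing over $R=r/2,r/4,\dots$, down to a fixed radius, we obtain
\[
\log^+M(r,f)\le\frac{2\log1200}{\epsilon^\varrho(2^\varrho-1)}\,\chi r^\varrho+O(\log r).
\]
Let $\chi\to\chi_\varrho(f)$.
\end{proof}

The order of $f$ is the infimum of the $\varrho$ with $\tau_\varrho(f)<\infty$, and $\omega(f)$ is the infimum of those with $\chi_\varrho(f)<\infty$. Theorem~\ref{t:type} thus proves \eqref{e:wilson} for entire functions. It also shows that the $H_n$ distinguish minimal, mean and maximal type.

The ratio $\chi_\varrho/\tau_\varrho$ does depend on $f$. Both $e^z$ and $\sum_kz^{2^k}/(2^k)!$ have $\tau_1=1$. For the first, $|H_n|=\prod_{j<n}j!/(n+j)!$, which gives $\chi_1=e^{3/2}/4$. For the second, $|H_n|=(n!)^{-n}$ when $n$ is a power of $2$, which gives $\chi_1=e$.

\subsection{Meromorphic functions}

We use the usual functions $m$, $N$ and $T=m+N$ of Nevanlinna theory \cite{hayman}. The order $\rho$ of $f$ is that of $T(r,f)$. The value $\infty$ is \emph{deficient} if $\liminf m(r,f)/T(r,f)>0$, and \emph{Borel exceptional} if $N(r,f)$ has order less than $\rho$. For a finite value $a$, the same definitions are applied to $1/(f-a)$.

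\begin{proof}[Proof of Theorem~\ref{t:wilson}]
Wilson's inequality gives $\omega(f)\le\rho$. It remains to prove $\rho\le\omega(f)$, and we may assume $\rho>0$. In particular, $f$ is transcendental.

Suppose that the exceptional value $a$ is finite. Put $F:=z^k/(f-a)$, where $k\ge0$ is the order of vanishing of $f-a$ at $0$. The functions $m$, $N$ and $T$ of $F$ differ from those of $1/(f-a)$ by $O(\log r)=o(T(r,f))$. Thus $F$ has order $\rho$, and $\infty$ is exceptional for $F$ in the same sense. By Lemma~\ref{l:omega}(b), $\omega(F)\le\omega(f)$. We may therefore assume that the exceptional value is $\infty$.

Suppose, for a contradiction, that $\omega(f)<w<\rho$. Fix $r<1$ as in Lemma~\ref{l:omega}(a), and put
\[
\beta:=\frac12\Bigl(\frac1w-\frac1\rho\Bigr)>0,\qquad \eta:=\frac{\beta\theta}6.
\]
If $\rho=\infty$, put $\lambda:=0$. Otherwise, choose $0<\lambda<1/\rho$ with $\lambda+\eta>1/\rho$. For a large integer $K$, put $R:=K^\lambda$. In both cases, $T(6R,f)=o(K)$ as $K\to\infty$.

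We first remove the nearby poles. Let $z_1,\dots,z_\nu$ be the poles of $f$ in $|z|<2R$, with multiplicity, so that $\nu\le N(6R,f)=o(K)$. Define
\[
B(z):=\prod_{j=1}^\nu\frac{2R(z-z_j)}{4R^2-\overline{z_j}z},\qquad
g(z):=e^{-3m(2R,f)}B(Rz)f(Rz).
\]
We have $|B|\le1$ for $|z|\le2R$ and $|B|\ge1$ for $|z|\ge2R$. The Poisson--Jensen formula gives $\log|Bf|\le3m(2R,f)$ on $|z|\le R$, so $|g|\le1$ in the unit disk. Multiplying the approximants of $f$ by $B$ shows that, for all $j\ge0$,
\[
E_{j+\nu}(r/R,g)\le E_j(r,f),\qquad E_j(r/R,g)\le1.
\]
By \eqref{e:lower} and the choice of $r$, for large $K$ and all $n\ge K$,
\[
|H_n(g)|\le(R/r)^{n^2}(n-\nu)^{-(n-\nu)^2/w}\le n^{-\beta n^2}.
\]
The last step uses $R\le n^\lambda$, $\nu=o(K)$ and $\lambda-1/w\le-2\beta$.

Take $L:=K^\eta$. Then $\epsilon_\beta L^{-3/\theta}=\epsilon_\beta K^{-\beta/2}\ge K^{-\beta}$ for large $K$, so \eqref{e:decay} holds. Proposition~\ref{p:circle} gives a radius $t_K\in[K^{\lambda+\eta},2K^{\lambda+\eta}]$ with $M(t_K/R,g)\le(600L)^{2K}$. Since $t_K\ge2R$ for large $K$, we have $|f|\le|Bf|$ on $|z|=t_K$. Therefore
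\[
m(t_K,f)\le3m(2R,f)+2K\log(600L)=O(K\log K).
\]
Thus $m(t_K,f)\le t_K^{1/(\lambda+\eta)+o(1)}$, where $1/(\lambda+\eta)<\rho$.

If $\infty$ is deficient, then $T(t_K,f)=O(m(t_K,f))$. If it is Borel exceptional, then $N(\cdot,f)$ has order less than $\rho$. In either case, there is a finite $\rho'<\rho$ such that $T(t_K,f)\le t_K^{\rho'}$ for all large $K$. Now $t_K\to\infty$, the ratios $t_{K+1}/t_K$ are bounded, and $T$ is nondecreasing. Hence $f$ has order at most $\rho'$, a contradiction.
\end{proof}

Wilson's question also concerns the shifted determinants $\det(c_{k+i+j})_{0\le i,j<n}$, for fixed $k\ge0$. These are the determinants $H_n(f_k)$ of
\[
f_k(z):=z^{1-k}\Bigl(f(z)-\sum_{j<k}c_jz^j\Bigr).
\]
Lemma~\ref{l:omega}(b), applied in both directions, gives $\omega(f_k)=\omega(f)$ when $f$ is not rational, and both sides vanish when it is. Theorem~\ref{t:wilson} therefore holds for every fixed shift.

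\begin{thebibliography}{99}

\bibitem{aak} V. M. Adamjan, D. Z. Arov and M. G. Kre\u{\i}n, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Math. USSR-Sb. 15 (1971), 31--73.

\bibitem{ap} M. F. Atiyah and A. N. Pressley, \emph{Convexity and loop groups}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 33--63.

\bibitem{beauduin} K. Beauduin, \emph{Meromorphic order from Taylor coefficients, least singular values of Hankel matrices and rational approximants}, arXiv:2610.39453 (2026).

\bibitem{edrei} A. Edrei, \emph{Sur les d\'eterminants r\'ecurrents et les singularit\'es d'une fonction donn\'ee par son d\'eveloppement de Taylor}, Compositio Math. 7 (1940), 20--88.

\bibitem{gonchar} A. A. Gonchar, \emph{A local condition of single-valuedness of analytic functions}, Math. USSR-Sb. 18 (1972), 151--167.

\bibitem{hayman} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.

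\bibitem{nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{parfenov} O. G. Parfenov, \emph{Estimates of the singular numbers of the Carleson imbedding operator}, Math. USSR-Sb. 59 (1988), 497--514; Russian original 1986.

\bibitem{peller} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{polya} G. P\'olya, \emph{\"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe}, Math. Ann. 99 (1928), 687--706.

\bibitem{ps} A. Pressley and G. Segal, \emph{Loop Groups}, Clarendon Press, 1986.

\bibitem{prokhorov93} V. A. Prokhorov, \emph{Rational approximation of analytic functions}, Russian Acad. Sci. Sb. Math. 78 (1994), 139--164.

\bibitem{prokhorov26} V. A. Prokhorov, \emph{Hadamard-type asymptotics for products of best rational approximation errors}, arXiv:2604.03854 (2026).

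\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{sadullaev} A. S. Sadullaev, \emph{A criterion for rapid rational approximation in $\C^n$}, Math. USSR-Sb. 53 (1986), 271--281; Russian original 1984.

\bibitem{si} A. Sadullaev and Z. Ibragimov, \emph{The class $R$ and finely analytic functions}, Sb. Math. 209 (2018), 1234--1247.

\bibitem{wilson} R. Wilson, \emph{An extension of the Hadamard--P\'olya determinantal criteria for uniform functions}, Proc. London Math. Soc. (2) 39 (1935).

\end{thebibliography}

\end{document}
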